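# Global Solutions of the Semiclassical Einstein Equation on Cosmological Spacetimes for Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semiclassical Einstein equation for a free scalar field on flat cosmological spacetimes. The mass, the curvature coupling and the renormalization constants are arbitrary, subject only to the equation being of fourth order. For every initial state of finite energy there is a unique maximal solution, and it exists for as long as the scale factor stays away from zero and infinity. No bound on the Hubble function, the curvature or the state is required. The singularity at a critical Hubble rate found by Pinamonti and Siemssen is therefore peculiar to their second-order equation. The proof combines the Raychaudhuri equation with a quantum inequality for large square-integrable potentials. For a range of massless fields that includes minimal coupling, we further show that every solution is eternal, or ends in a big crunch, or ends in a big rip.

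## Introduction

In units with $8\pi\mathrm G=1$, the semiclassical Einstein equation is
$$G_{ab}+\Lambda g_{ab}=\langle T_{ab}\rangle .$$
We consider it on flat Friedmann–Lemaître–Robertson–Walker spacetimes with scale factor $a$, for a free scalar field of mass $m\ge0$ and curvature coupling $\xi$.

After numerical work by Anderson [1] and a local existence theorem by Pinamonti [15], the first global result for a massive field was obtained by Pinamonti and Siemssen [16]. It is the main theorem of Siemssen's thesis [17, Chap. 8]. There $\xi=1/6$, one renormalization constant is tuned so that the equation is of second order, and the initial state is a particular adiabatic state. The solution then exists until $a$ becomes singular or the Hubble function reaches a critical value $H_c$. Other couplings and renormalization constants are left open in [17].

Gottschalk and Siemssen [9] treated these cases as a dynamical system for the moments of the regularized two-point function. Their theorem on maximal solutions [9, Thm. 5.7] requires the moments to grow at most geometrically, which is a strong analyticity condition. It also allows a "logarithmic singularity" at a finite value of $a$. Meda, Pinamonti and Siemssen [14] proved local existence for arbitrary coupling without analyticity, by inverting a non-local operator of logarithmic order. Whether quantum fields remove singularities at finite scale factor has been discussed, mostly for conformal fields, in [3, 4, 5]. See also [12] for maximal solutions in the massless conformal case. This leaves the following question.

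*Can a solution of the fourth-order equation cease to exist while $a$ remains in a compact subset of $(0,\infty)$?*

Our main result, Theorem 3.6, is that it cannot. This holds for all masses, couplings and renormalization constants outside the second-order case of [16, 17], and for all states of finite energy. The exception is necessary (Remark 4.2). Nor can one expect unconditional existence, because collapse to $a=0$ occurs for every $\xi\ne1/6$ (Proposition 4.1).

The local theory adapts the inversion idea of [14] to curvatures that are merely square-integrable. For the global theory we insert a quantum inequality into the Raychaudhuri equation, a strategy used for singularity theorems by Fewster and Kontou [6, 7]. Kontou and Olum [13] derived a quantum inequality to first order in a smooth background potential. We need one that holds for large potentials and depends only on their $L^2$ norm. At short distances it produces the square of the curvature with a large, positive, logarithmic factor, and this prevents the curvature from concentrating.

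Section 1 sets up the equations and Section 2 solves them locally. Section 3 proves the main theorem. Section 4 studies the singularities that remain.

## 1. Preliminaries

### 1.1 A class of states

The metric is $a(\tau)^2(-d\tau^2+d\vec x^2)$, a prime denotes $d/d\tau$, and $\Box=\nabla^a\nabla_a$. We put
$$\delta=6\xi-1,\quad \sigma=\ln a,\quad h=\frac{a'}a,\quad X=\frac{a''}a=h'+h^2,\quad V=m^2a^2+\delta X .$$
The Hubble function is $H=h/a$ and the scalar curvature is $R=6X/a^2$. The norms $\|\cdot\|_p$ are taken in time.

The modes of $\varphi=a\phi$ obey $u''+(k^2+V)u=0$. A homogeneous and isotropic quasi-free state is described by the spatial Fourier transforms $\omega=(G,J,P)$ of the symmetrized equal-time correlations $\langle\varphi\varphi\rangle$, $\langle\varphi\varphi'\rangle$, $\langle\varphi'\varphi'\rangle$. They evolve by
$$G'=2J,\qquad J'=P-(k^2+V)G,\qquad P'=-2(k^2+V)J. \tag{1.1}$$
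This preserves the positivity conditions $G>0$ and $GP-J^2\ge\frac14$. In the variables
$$n=\frac{P+k^2G}{2k}-\frac12,\qquad z=\frac{k^2G-P}{2k}+iJ$$
we have $kG=\frac12+n+\operatorname{Re}z$ and
$$n'=-\frac Vk\operatorname{Im}z,\qquad z'=-2ikz-\frac{iV}k\Big(\frac12+n+z\Big). \tag{1.2}$$
Positivity gives $n\ge0$ and $|z|^2\le n(n+1)$, so that $|z|\le n+\sqrt n$.

For $q\ge1$ let
$$A_q(\omega)=\|kn\|_{L^1(q,\infty)}+\|kz\|_{(L^1+L^2)(q,\infty)} .$$
Note that $\int_q^\infty(|n|+|z|)\,dk\le A_q$. Let $\mathcal S$ be the Banach space with coordinates $(G,J,P)$ for $k<1$ and $(n,z)$ for $k>1$, and with norm
$$\|\omega\|=\int_0^1(|G|+|J|+|P|)\,k^2dk+A_1(\omega).$$

**Definition 1.1.** A *state* is an element of $\mathcal S$ that satisfies the positivity conditions. It has *finite energy* for the value $V\in\mathbb R$ if, on $(1,\infty)$,
$$y:=k^2z+\frac V4\in L^1+L^2,\qquad k^3n-\frac{V^2}{16k}\in L^1 .$$

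The adiabatic state used in [16, 17] has finite energy. So do the Hadamard states of the form described in [17, Sect. 6.2.2], which are the ones meant below. At large $k$ they differ from an adiabatic state of infinite order [11] by functions with all moments in $L^1$. For the same reason, $\tau\mapsto\omega(\tau)$ is a smooth curve in $\mathcal S$ for such a state on a smooth spacetime.

### 1.2 Regularization of the Wick square and the energy

For $\mu>0$ define
$$\Phi_\mu=4\int_0^\infty\Big(G-\frac1{2k}+\frac{V}{4k^3}1_{k>\mu}\Big)k^2dk,\qquad E_\mu=4\int_0^\infty\Big(P+k^2G-k-\frac{V^2}{8k^3}1_{k>\mu}\Big)k^2dk .$$
We write $\Phi=\Phi_1$ and $E=E_1$. Then $\Phi_\mu=\Phi-V\ln\mu$ and $E_\mu=E+\frac12V^2\ln\mu$.

**Proposition 1.2.** *Let $I=[0,\tau_1]$, $V\in L^2(I)$ and $\omega_0\in\mathcal S$.*

*(a) The solution $\omega$ of (1.1) lies in $C(I,\mathcal S)$. It is affine in $\omega_0$ and smooth in $(\omega_0,V)$, and it is bounded with all its derivatives on bounded sets. For $s,\tau\in I$ and $q\ge1$,*
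$$A_q(\omega(\tau))\le\big(A_q(\omega(s))+\|V\|_2\big)e^{2\|V\|_1}. \tag{1.3}$$

*(b) The integral defining $\Phi$ converges as a distribution in $\tau$, and*
$$\Phi=\mathcal LV+\Phi^0+\mathcal R,\qquad \mathcal LV=(K*V)',\qquad K(\tau)=\int_1^\infty\frac{\cos2k\tau}k\,dk . \tag{1.4}$$
*Here $*$ is convolution on $[0,\tau]$ and $K\in L^2$. The function $\Phi^0$ depends only on $\omega_0$, linearly, with $\|\Phi^0\|_2\le C\|\omega_0\|$. The remainder $\mathcal R\in C(I)$ depends on $(\omega_0,V)$ in the same way as $\omega$.*

*(c) Let $V\in H^1(I)$ and let $\omega_0$ have finite energy for $V(0)$. Then $\omega(\tau)$ has finite energy for $V(\tau)$, the integrands of $\Phi$ and $E$ are continuous curves in $L^1(dk)$, and $(E+V\Phi)'=V'\Phi$. If $V$ is Lipschitz, then $\Phi(\tau)-\Phi(0)=O(\tau^{1/2})$.*

*Proof.* (a) For $k<1$, (1.1) is a linear equation whose coefficients are integrable uniformly in $k$. For $k>1$ we have
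$$kz(\tau)=e^{-2ik\tau}kz_0-i\int_0^\tau e^{-2ik(\tau-s)}V\Big(\frac12+n+z\Big)ds,\qquad kn(\tau)=kn_0-\int_0^\tau V\operatorname{Im}z\,ds. \tag{1.5}$$
By Plancherel's theorem, the term containing $\frac12$ has norm at most $\|V\|_2$ in $L^2(dk)$. The other integrands have total norm at most $2|V|A_q$ in $L^1(q,\infty)$. Gronwall's lemma gives (1.3). The Dyson series converges uniformly on bounded sets, which gives the other claims.

(b) For $k>1$ the integrand of $\Phi$ is $4kn+4k\operatorname{Re}z+V/k$. Insert (1.5). The term containing $\frac12$ combines with $V/k$ to give
$$\frac Vk-2\int_0^\tau\sin\big(2k(\tau-s)\big)V\,ds=\frac{d}{d\tau}\int_0^\tau\frac{\cos 2k(\tau-s)}k\,V\,ds,$$
whose integral over $k$ is $\mathcal LV$. The free term gives $\Phi^0=4\operatorname{Re}\int_1^\infty kz_0e^{-2ik\tau}dk$. Plancherel's theorem bounds $K$ and $\Phi^0$. All remaining terms are absolutely integrable in $k$ by (a).

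(c) From (1.2) we obtain
$$y'=-2iky+\frac{V'}4-iVk(n+z),\qquad \Big(k^3n-\frac{V^2}{16k}+\frac{V\operatorname{Re}y}{2k}\Big)'=\frac{V'\operatorname{Re}y}{2k}+\frac{V^2}2\operatorname{Im}z .$$
As in (a), the first equation shows that $y$ is continuous in $L^1+L^2$. The second then shows that $k^3n-V^2/16k$ is continuous in $L^1$. For $k>1$ the integrands of $\Phi$ and $E$ are $4(kn+\operatorname{Re}y/k)$ and $8(k^3n-V^2/16k)$. The identity for $(E+V\Phi)'$ holds mode by mode. Finally, for Lipschitz $V$,
$$|\Phi(\tau)-\Phi(0)|\le C\tau+C\|V'\|_{L^2(0,\tau)}+C\int_1^\infty|y_0|\min(\tau,k^{-1})\,dk=O(\tau^{1/2}).\qquad\Box$$

### 1.3 The semiclassical Friedmann equations

Put $\Psi=\Phi-\sigma V$. The renormalized Wick square equals $\Psi/8\pi^2a^2$ up to multiples of $m^2$ and $R$ [17, Sect. 7.3.2]. The standard formula for the trace [14, Sect. 2.3] therefore reads
$$16\pi^2\langle T\rangle=(\delta\Box-2m^2)\frac\Psi{a^2}+\frac1{a^4}\Big(\frac{V^2}2-\frac{h^2h'}{15}\Big)+\gamma_1m^4+\gamma_2m^2R+\frac c6\Box R,$$
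where $\gamma_1,\gamma_2,c$ are the renormalization constants. For any function $F$ one has $a^4\Box(F/a^2)=-(F'-2hF)'$. Hence the traced equation $-R+4\Lambda=\langle T\rangle$ is the system
$$\delta\Psi+cX=F, \tag{1.6a}$$
$$F'=2hF+Q-\tfrac1{45}h^3, \tag{1.6b}$$
$$Q'=\tfrac12V^2-2m^2a^2\Psi+\kappa a^2X-\lambda a^4, \tag{1.6c}$$
with $\kappa=96\pi^2+6\gamma_2m^2$ and $\lambda=64\pi^2\Lambda-\gamma_1m^4$. The second-order case of [16, 17] is $\delta=c=0$. Except in Remark 4.2, **we assume $(\delta,c)\ne(0,0)$**.

The remaining Einstein equation is the constraint $\mathcal E=0$, where
$$\mathcal E=E+\tfrac12\sigma V^2+m^2a^2\Psi+hQ+h^2F-\tfrac c2X^2-\tfrac1{180}h^4-\tfrac\kappa2a'^2+\tfrac\lambda4a^4 . \tag{1.7}$$
To see this, let $X\in H^1$, let the state have finite energy, and assume (1.6a) and (1.6b). Proposition 1.2(c) and a direct computation give
$$\big(E+\tfrac12\sigma V^2+m^2a^2\Psi-\tfrac c2X^2\big)'=-XF'-\tfrac12hV^2+2m^2a^2h\Psi,$$
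$$\big(hQ+h^2F-\tfrac1{180}h^4\big)'=XF'+hQ'.$$
Thus $\mathcal E'$ is $h$ times the difference of the two sides of (1.6c). In particular, $\mathcal E$ is conserved on solutions.

By conservation of $\langle T_{ab}\rangle$, the function $\mathcal E$ has the same derivative as $16\pi^2a^4(\langle\varrho\rangle+\Lambda-3H^2)$ on every smooth spacetime, where $\varrho$ is the energy density. Their difference is a state-independent local expression in $a$, so it is a universal constant. For constant $a$ it is proportional to $a^4$, so it vanishes.

**Definition 1.3.** *Data* are tuples $D=(a_0,h_0,F_0,Q_0,\omega_0)\in(0,\infty)\times\mathbb R^3\times\mathcal S$. Given $D$ and $X\in L^2_{\rm loc}[0,T)$, we obtain $a,\omega,Q,F$ by integrating $a''=Xa$, (1.1), (1.6c) and (1.6b) in this order. We call $X$ a *weak solution* if $a>0$ and (1.6a) holds.

The data are *admissible* if, for some $X_0\in\mathbb R$, the state $\omega_0$ has finite energy for $V_0=m^2a_0^2+\delta X_0$, and both (1.6a) and $\mathcal E=0$ hold at $\tau=0$ with $X=X_0$.

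By (1.4), $\Psi$ has a continuous primitive. So $a^2\Psi$ can be integrated by parts, and $Q$ and $F$ are continuous. To obtain admissible data, one may freely prescribe $a_0$, $h_0\ne0$, $X_0$ and a state of finite energy. Then (1.6a) fixes $F_0$ and the constraint fixes $Q_0$.

### 1.4 Scaling

*Scaling by $\mu$ at $\tau_1$* is the change of coordinates $\tilde\tau=\mu(\tau-\tau_1)$, $\tilde k=k/\mu$. It divides
$$a,\ h,\ X,\ V,\ F,\ Q,\ \mathcal E\qquad\text{by}\qquad \mu,\ \mu,\ \mu^2,\ \mu^2,\ \mu^2,\ \mu^3,\ \mu^4,$$
and it replaces $(G,J,P)$ by $(\mu G,J,P/\mu)$. The values of $n$ and $z$ are unchanged. Since $\tilde\Phi=\mu^{-2}\Phi_\mu$ and $\tilde E=\mu^{-4}E_\mu$, the system (1.6) and the constraint are invariant, with the same constants. Considering $k<1$, $1<k<\mu$ and $k>\mu$ separately, one finds
$$\|\tilde\omega\|\le C(1+\|\omega\|)\qquad\text{uniformly in }\mu\ge1. \tag{1.8}$$

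## 2. Local solutions

**Lemma 2.1.** *Let $b>0$, $\tau_1\le2$ and $f\in L^2(0,\tau_1)$. Then $(\mathcal L+b)X=f$ has a unique solution in $L^2(0,\tau_1)$, and $\|X\|_2\le e^4\|f\|_2/b$.*

*Proof.* Under the Laplace transform, $\mathcal L$ is multiplication by
$$\int_1^\infty\frac{s^2\,dk}{k(s^2+4k^2)}=\frac12\ln\Big(1+\frac{s^2}4\Big).$$
For $\operatorname{Re}s\ge2$ this is analytic and has non-negative real part, because $|s\pm2i|\ge2$. Plancherel's theorem with weight $e^{-2\tau}$ gives existence and the bound. If $f=0$, then $(K+b)*X=0$, and Titchmarsh's convolution theorem gives $X=0$. $\Box$

Scaling by a large factor makes $a$ small. The next proposition therefore describes the equation on short time scales.

**Proposition 2.2.** *Let $\delta\ne0$. There is $\varepsilon_0>0$, and for every $B$ there are $a_B,C_B>0$, with the following property. If*
$$a_0\le a_B,\qquad |h_0|\le\tfrac13,\qquad |F_0|+|Q_0|+\|\omega_0\|\le B,$$
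*then there is exactly one weak solution on $[0,2]$ with $\|X\|_2\le\varepsilon_0$. It depends smoothly on the data and satisfies $\|X\|_2\le C_B/|\ln a_0|$.*

*Proof.* Choose $\varepsilon_0$ so that $\|X\|_2\le\varepsilon_0$ and $|h_0|\le\frac13$ imply $\frac14\le a/a_0\le2$. Put $b=c/\delta^2-\sigma_0$. By (1.4), equation (1.6a) is
$$\delta^2(\mathcal L+b)X=\mathcal N(X):=F+\delta^2(\sigma-\sigma_0)X-\delta\big[(\mathcal L-\sigma)(m^2a^2)+\Phi^0+\mathcal R\big]. \tag{2.1}$$
Here $\mathcal L(a^2)=a_0^2K+K*(a^2)'\in L^2$. By Proposition 1.2, the functions $\mathcal R,Q,F\in C[0,2]$ depend smoothly on $(D,X)$. The large number $\sigma_0$ enters $\mathcal N$ only multiplied by $a_0^2$. Hence, for $a_0\le1$, the map $\mathcal N$ into $L^2$ and its derivative in $X$ are bounded on the ball $\|X\|_2\le\varepsilon_0$ in terms of $B$.

Now $b\to\infty$ as $a_0\to0$. By Lemma 2.1, $\delta^{-2}(\mathcal L+b)^{-1}\mathcal N$ is a contraction of the ball for small $a_0$. The Banach fixed-point theorem with parameters gives all the claims. $\Box$

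**Theorem 2.3.** *All data have a unique maximal weak solution, defined on an interval $[0,T)$. For $T'<T$, the function $X\in L^2(0,T')$ depends smoothly on the data. If $T<\infty$ and $\sigma$ is bounded, then $X\notin L^2(0,T)$.*

*Proof.* Let $\delta\ne0$. By (1.8), scaling by a large $\mu$ brings any data into the range of Proposition 2.2. It also brings any two given solutions into the ball $\|X\|_2\le\varepsilon_0$. This proves local existence and uniqueness.

For $\delta=0$, equation (1.6a) is $X=F/c$. The map $X\mapsto F$ is locally Lipschitz from $L^2$ to the uniform norm. It thus yields a contraction in $L^2$ on short intervals.

In both cases the existence time is uniform on bounded sets of data with $\sigma_0$ bounded. Iterating gives the maximal solution and the smooth dependence. If $\sigma$ is bounded and $X\in L^2(0,T)$ with $T<\infty$, then the data $D(\tau)$ at time $\tau$ stay bounded by Proposition 1.2, and the solution continues. $\Box$

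**Proposition 2.4.** *For admissible data, $X\in H^1_{\rm loc}[0,T)$, $X(0)=X_0$ and $\mathcal E\equiv0$. The solution therefore has a $C^2$ metric and solves the full semiclassical Einstein equation. If $a$ is smooth and the state is Hadamard on some open interval, the same holds at all later times.*

*Proof.* We use invariance under time translations, as in Angenent's parameter trick [2].

If $\delta=0$, then $X=F/c\in C^1$. Let $\delta\ne0$. Scale so that Proposition 2.2 applies and the constant function $X_0$ lies in the ball. For this trial function, the defect $\delta\Psi+cX_0-F$ is $O(\tau^{1/2})$ by Proposition 1.2(c). Its norm in $L^2(0,\theta)$ is thus $O(\theta)$. The contraction is causal, so the true solution satisfies $\|X-X_0\|_{L^2(0,\theta)}=O(\theta)$. Then (1.5) gives
$$kz(\theta)-kz_0=\frac{e^{-2ik\theta}-1}k\,y_0+O(\theta)=O(\theta)\qquad\text{in }L^1+L^2 .$$
The other components of $D(\theta)-D(0)$ are $O(\theta)$ by their differential equations, where we use $\Psi=(F-cX)/\delta$ in (1.6c).

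The solution with data $D(\theta)$ is $X(\cdot+\theta)$. By Theorem 2.3, $\|X(\cdot+\theta)-X\|_{L^2(0,T')}=O(\theta)$. Hence $X\in H^1(0,T')$ and $X(0)=X_0$. Conservation of $\mathcal E$ was shown in Section 1.3.

On an interval where the solution is smooth and Hadamard, $\theta\mapsto D(\theta)$ is smooth. So is $\theta\mapsto X(\cdot+\theta)\in L^2$, and therefore $X$ is smooth at all later times. The Hadamard property propagates on smooth globally hyperbolic spacetimes [8]. $\Box$

## 3. Global solutions

### 3.1 A quantum inequality

The renormalized value of $8\pi^2\langle\varphi'^2\rangle$ is the distribution
$$\Pi_\mu:=\tfrac12(E_\mu+V\Phi_\mu)+\tfrac14\Phi_\mu''=4\int_0^\infty\Big(P-\frac k2-\frac V{4k}+\frac{V^2+V''}{16k^3}1_{k>\mu}\Big)k^2dk. \tag{3.1}$$
The two expressions agree mode by mode, by (1.1). With $\Pi=\Pi_1$ we have
$$\Pi=\Pi_\mu+\tfrac14(V^2+V'')\ln\mu . \tag{3.2}$$

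**Proposition 3.1.** *For every $B\ge1$ there is $C_B$ with the following property. Let $I$ be a compact interval of length at most $2$. Let $V\in H^1(I)$ with $\|V\|_2\le B$, and let $\omega$ be a state of finite energy evolving by (1.1). Let $\psi\ge0$ be supported in $I$, with $\|\psi\|_{C^3}\le B$ and $\int\psi\ge1/B$. Then*
$$\langle\Pi+N\Phi,\psi\rangle\ge-C_B\quad\text{for }0\le N\le B,\qquad\qquad \sup_I\|\omega\|\le C_B\big(1+|\langle\Pi+\Phi,\psi\rangle|\big).$$

*Proof.* We split the mode integrals at a value $q\ge1$, to be chosen. Constants $C$ depend on $B$ but not on $q$. Put
$$A=\sup_IA_q(\omega),\qquad M(\tau)=\int_q^\infty k^2n\,dk .$$
Positivity gives $A_q\le2M+\sqrt M$. By (1.3), it follows that $M\ge A/C-1$ throughout $I$.

*High frequencies.* The integrand of $\frac14(E+V\Phi)$ is
$$2k^3n+Vk(n+\operatorname{Re}z)+\frac{V^2}{8k}\ \ge\ 2k^3\Big(\sqrt n-\frac{|V|}{4k^2}\Big)^2-2|V|kn\ \ge\ q\Big(k^2n-\frac{V^2}{8k^2}\Big)-2|V|kn .$$
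Here we used $|z|\le n+\sqrt n$ and $2(\alpha-\beta)^2\ge\alpha^2-2\beta^2$. The integral over $k>q$ is therefore at least $qM-V^2/8-2|V|A$.

By (1.2), the integrand of $\frac14\Phi$ equals
$$kn-\frac12\operatorname{Im}z'-\frac V{2k}(n+\operatorname{Re}z).$$
After one integration by parts in $\tau$, its pairings with $\psi$ and $\psi''$, integrated over $k>q$, are bounded by $CA$. The high frequencies thus contribute at least $(q/C-C)A-Cq$ to $\langle\Pi+N\Phi,\psi\rangle$. We fix $q$ so that $q/C-C\ge1$.

*Low frequencies.* We use the second expression in (3.1) and move the derivatives in $V''$ onto $\psi$. The subtraction terms are then bounded in terms of $B$ and $q$. Altogether,
$$\langle\Pi+N\Phi,\psi\rangle\ge A+4\int\psi\int_0^q(P+NG)\,k^2dk\,d\tau-C_B .$$
This proves the first claim. For $k\le q$, the values of $G+P$ at different times in $I$ are comparable, and they bound $|J|$. The second claim follows on taking $N=1$. $\Box$

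### 3.2 The Raychaudhuri equation

Eliminating $E$ from (3.1) by the constraint and using (1.6a), we obtain a form of the Raychaudhuri equation:
$$2\Pi=\tfrac12\Phi''+h'F-hQ+\tfrac12\sigma V^2-\tfrac c2X^2+\tfrac1{180}h^4+\tfrac\kappa2a'^2-\tfrac\lambda4a^4 . \tag{3.3}$$

For the rest of this subsection, let $\delta\ne0$ and consider a solution on $[0,1)$ with admissible data and bounded $\sigma$. Constants may depend on this solution. We put
$$r=1-\tau,\qquad w(\tau)=1+\int_0^\tau V^2,\qquad W(\tau)=1+\int_0^\tau w .$$

**Lemma 3.2.** *We have $|h|^3+\int_0^\tau h^4+|Q|\le Cw$ and $|F|\le CW$. Moreover,*
$$F(\tau)\ge-C-C\int_0^\tau\min\big(|h(s)|^3,(\tau-s)^{-3}\big)\,ds. \tag{3.4}$$

*Proof.* We have $|a'|^3\le C+3\int a'^2|a''|$ and $\int a'^4=[aa'^3]-3\int aa'^2a''$. Since $a$ is bounded and $\int a''^2\le Cw$, the Cauchy–Schwarz inequality gives the bounds on $h$.

Substituting $\Psi=(F-cX)/\delta$, we find
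$$Q'=\tfrac12V^2+O(1+|V|+|F|),\qquad (F/a^2)'=a^{-2}\big(Q-\tfrac1{45}h^3\big).$$
Gronwall's lemma gives $|Q|+|F|\le Cw$, and the second equation then gives $|F|\le CW$. Consequently, for each $\tau_*<1$,
$$\int_0^\tau|F|\le C(\tau_*)+C(1-\tau_*)^2w(\tau).$$
Taking $\tau_*$ close to $1$, we conclude that $Q\ge w/4-C$. Since $w\ge C^{-1}\int_0^\tau h^4$, it follows that
$$F/a^2\ge-C+\int_0^\tau\big(C^{-1}(\tau-s)h^4-C|h|^3\big)\,ds .$$
The integrand is negative only where $|h(s)|\le C^2/(\tau-s)$. This proves (3.4). $\Box$

The positive sign of the term $\frac12V^2$ in the trace anomaly was essential for (3.4). We now come to the central estimate.

**Proposition 3.3.** *For $0<\varepsilon\le\frac14$,*
$$\int_{r\ge2\varepsilon}V^2r^3\ln\frac1r\;d\tau\le C\ln\frac1\varepsilon .$$

*Proof.* All constants in this proof are independent of $\varepsilon$. We work on $[0,T')$, where $T'=1-\varepsilon$, and put $\rho=T'-\tau$ and $g=\rho^3/r^2$. Define $\psi$ by
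$$\psi''=ag,\qquad \psi(T')=\psi'(T')=0 .$$
Then $\psi$ is convex, decreasing, and comparable to $\rho^5/r^2$. In particular $\int\psi\rho^{-4}\le C\ln(1/\varepsilon)$. We measure errors by
$$\Theta=\ln\frac1\varepsilon+\int V^2\psi<\infty .$$

*Step 1: a local length scale.* Let $U=V^2+(100/\rho)^4$. Divide $[0,T')$, starting from the left, into intervals $I_i$ with $|I_i|^3\int_{I_i}U=1$. On $I_i$ we have $|I_i|\le\rho/99$. Set
$$\ell(\tau)=\inf_i\big(|I_i|+\operatorname{dist}(\tau,I_i)\big).$$
This function is $1$-Lipschitz and satisfies $0<\ell\le\rho/99$. On $[0,\frac12]$ we have $\ell\ge1/C$.

Any $I_i$ within distance $\ell(\tau)/2$ of $\tau$ has length at least $\ell(\tau)/2$. Hence
$$\int_{|s-\tau|\le\ell(\tau)/2}V^2ds\le C\ell(\tau)^{-3}. \tag{3.5}$$
Interpolating between this and the bound on $a$ gives $|h|\le C/\ell$. Then (3.4) gives $F\ge-C\ell^{-2}$. We also get $|\psi^{(i)}|\le C\psi\ell^{-i}$ for $i\le3$.

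The infimum defining $\ell(\tau)$ is attained at an interval on which $\psi$ is comparable to $\psi(\tau)$. Therefore
$$\int\psi\ell^{-4}\le C\sum_i\Big(\inf_{I_i}\psi\Big)\int_{\mathbb R}\big(|I_i|+\operatorname{dist}(\tau,I_i)\big)^{-4}d\tau\le C\sum_i|I_i|^{-3}\inf_{I_i}\psi\le C\int U\psi\le C\Theta . \tag{3.6}$$

*Step 2: a partition of unity.* Put $s_0=0$, $\ell_j=\ell(s_j)/2$ and $s_{j+1}=s_j+\ell_j/2$. On $[s_j-\ell_j,s_j+\ell_j]$ we have $\ell_j\le\ell\le3\ell_j$, so these intervals have bounded overlap. Their middle halves cover $[0,T')$. Choose a subordinate smooth partition of unity $(b_j)$ with $|b_j^{(i)}|\le C\ell_j^{-i}$ for $i\le3$, and with $b_j\ge1/C$ on the middle half. Summing only over $s_j\ge\frac14$, define
$$\chi=\sum b_j,\qquad L=\sum b_j\ln(1/\ell_j).$$
Both functions vanish near $0$. On $[\frac12,T')$ we have $\chi=1$ and $L\ge\ln(1/r)$. Neighbouring $\ell_j$ are comparable, so everywhere
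$$0\le L\le\ln(3/\ell),\qquad |L'|\le C/\ell,\qquad |L''|\le C/\ell^2 .$$

*Step 3: the lower bound.* Scale by $1/\ell_j$ at $s_j$. By (3.5), Proposition 3.1 applies to the test function $b_j\psi/\psi(s_j)$. It gives
$$\langle\Pi_{1/\ell_j},b_j\psi\rangle\ge-C\psi(s_j)\ell_j^{-3}.$$
We sum over $j$, using (3.2) and (3.6), and obtain
$$4\langle\Pi,\chi\psi\rangle\ge\int V^2L\psi+\int V(L\psi)''-C\Theta .$$
We have $(L\psi)''=aLg+O(\psi\ell^{-2})$, and $\int|V|\psi\ell^{-2}\le C\Theta$ by (3.6). Furthermore $aV=m^2a^3+\delta a''$, where the mass term is non-negative. This identity is the reason for the factor $a$ in $\psi''$.

We integrate the remaining term by parts twice. There are no boundary terms, because for fixed $\varepsilon$ the function $\ell$ is comparable to $\rho$. Thus
$$\Big|\int a''Lg\Big|\le C\int\big(Lg''+g\ell^{-2}\big),\qquad g''=\frac{6\varepsilon^2\rho}{r^4}.$$
Here $g\ell^{-2}\le C\psi\ell^{-4}$ and $g''\le C\psi\rho^{-4}$. Also $L\le\ln(1/\rho)+C(\rho/\ell)^4$ and $\int g''\ln(1/\rho)\le C\ln(1/\varepsilon)$. So the right-hand side is at most $C\Theta$, and
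$$4\langle\Pi,\chi\psi\rangle\ge\int V^2\psi\ln\frac1r-C\Theta . \tag{3.7}$$

*Step 4: the upper bound.* By (1.6b), equation (3.3) can be written as
$$2\Pi=\tfrac12(\Phi+F)''-\big(\tfrac12Q-\tfrac1{90}h^3+2\sigma Q\big)'+2\sigma Q'-2h^2F+O(1+V^2+h^4).$$
We have $|\Phi|\le C(W+|V|)$ by (1.6a), and $-h^2F\le C\ell^{-4}$ by Step 1. Together with Lemma 3.2 this yields
$$\langle\Pi,\chi\psi\rangle\le C+C\int\Big((W+|V|)\psi''+w|\psi'|+(W+V^2+\ell^{-4})\psi\Big).$$
Integration by parts gives $\int W\psi''\le C+\int w|\psi'|$ and $\int w|\psi'|\le C+\int V^2\psi$. Moreover $\psi\le C\psi''$ and $\psi''\le C\psi\rho^{-2}$. Hence $\langle\Pi,\chi\psi\rangle\le C\Theta$.

*Step 5: conclusion.* Combining this with (3.7), we get
$$\int V^2\psi\ln\frac1r\le C\int V^2\psi+C\ln\frac1\varepsilon .$$
Where $\ln(1/r)\ge2C$, the integral on the right is absorbed by the left-hand side. The rest of it is bounded independently of $\varepsilon$. Finally, $\psi\ge r^3/C$ for $r\ge2\varepsilon$. $\Box$

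### 3.3 Continuation

Proposition 3.3 says that the scale-invariant size of $V$ is small at most scales. To use Proposition 2.2, we must also control the state as we pass from one scale to the next.

**Lemma 3.4.** *There are absolute constants $C_1,C_2$ such that*
$$\mathcal M(\omega)=\int_0^1(G+4P)\,k^2dk+2C_1A_1(\omega),$$
*which is comparable to $\|\omega\|$ on states, has the following property. Evolve a state $\omega$ for a time at most $2$ in a potential with $\|V\|_2=v$, and then scale it by $\mu\in[1.9,2.1]$. The resulting state satisfies*
$$\mathcal M(\tilde\omega)\le e^{C_2v}\big(0.9\,\mathcal M(\omega)+C_2\big).$$

*Proof.* Let $k<1$ and $V=0$. After the evolution, $G$ is at most $2G_0+8P_0$ and $P$ is at most $G_0+P_0$. Scaling multiplies their integrals by $\mu^{-2}$ and $\mu^{-4}$, and
$$\mu^{-2}(2G_0+8P_0)+4\mu^{-4}(G_0+P_0)\le0.9\,(G_0+4P_0).$$
Passing to the interaction picture shows that a potential costs a factor $e^{Cv}$.

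Let $A$ be the value of $A_1$ after the evolution. The modes $1<k<\mu$ contribute at most $C_1(1+A)$ to $\mathcal M(\tilde\omega)$, and this defines $C_1$. The modes $k>\mu$ contribute at most $2C_1\mu^{-3/2}A\le0.8\,C_1A$. Now apply (1.3). $\Box$

Conformal coupling can be treated directly.

**Proposition 3.5.** *Let $\delta=0$ and $c\ne0$. If $T<\infty$ and $\sigma$ is bounded on $[0,T)$, then $X$ is bounded.*

*Proof.* Here $F=cX$, and (1.6b) becomes
$$h''=\beta h^3+Q/c,\qquad \beta=2-\frac1{45c}.$$
The potential $V=m^2a^2$ is bounded, so $\Psi$ has a bounded primitive by (1.4). Integrating (1.6c) by parts, we obtain
$$|Q|\le C\Big(1+|h|+\int_0^\tau h^2\Big).$$
In particular, it suffices to bound $h$.

Let $\beta\le0$. Since $\int h^2=[\sigma h]-\int\sigma h'$, we have $|Q|\le C(1+\int_0^\tau|h'|)$. The function $Y=1+h'^2-\frac\beta2h^4$ therefore obeys $Y'\le C(Y+\int_0^\tau Y)$. So $Y$ is bounded, and hence so is $h$.

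Let $\beta>0$ and suppose that $h$ is unbounded. Consider the first time at which $|h|$ reaches a large value. Choose the sign in $p=\pm h$ so that $p>0$ at that time, and note that $p'\ge0$ there. As long as $p(\tau)=\max_{[0,\tau]}|h|$, we have $|Q|\le Cp^2$ and hence $\frac\beta2p^3\le p''\le2\beta p^3$. So $p$ keeps increasing, and these inequalities hold up to $T$. Multiplying by $p'$ and integrating gives $p'\le Cp^2$, that is, $(\ln p)'\le\pm C\sigma'$. Thus $p$ is bounded, a contradiction. $\Box$

We can now prove the main result.

**Theorem 3.6.** *Let the mass, the coupling, the cosmological constant and the renormalization constants be arbitrary, with $(\xi,c)\ne(\frac16,0)$. All admissible data have a unique maximal solution of the semiclassical Einstein equation, defined on $[0,T)$, with the regularity stated in Proposition 2.4. If the conformal time $T$ or the proper time $\int_0^Ta\,d\tau$ is finite, then*
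$$\liminf_{\tau\to T}a=0\qquad\text{or}\qquad\limsup_{\tau\to T}a=\infty .$$

*Proof.* Existence and uniqueness follow from Theorem 2.3 and Proposition 2.4. If $\sigma$ is bounded, the two times are comparable. So it suffices to derive a contradiction from $T<\infty$ with $\sigma$ bounded. For $\delta=0$ this follows from Proposition 3.5 and Theorem 2.3.

Let $\delta\ne0$ and scale so that $T=1$. Put
$$\tau_j=1-2^{-j},\qquad v_j^2=8^{-j}\int_{\tau_j}^{\tau_{j+1}}V^2 .$$
Proposition 3.3 gives $\sum_{j<p}jv_j^2\le Cp$. By the Cauchy–Schwarz inequality, $\sum_{j<p}v_j=o(p)$.

Fix a small $\eta>0$. The sequence $\sum_{j<p}v_j-\eta p$ tends to $-\infty$, so it attains a new minimum for infinitely many $p$. For these $p$,
$$\sum_{j=p-i}^{p-1}v_j\le\eta i\qquad(1\le i\le p). \tag{3.8}$$

Let $D_j$ be the data at $\tau_j$, scaled by $2^j$, and let $\omega_j$ be their state. We pass from $\omega_j$ to $\omega_{j+1}$ by evolving for time $\frac12$ in a potential of norm $v_j$ and then scaling by $2$. By Lemma 3.4 and (3.8),
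$$\mathcal M(\omega_p)\le C\sum_{i\ge0}\big(0.9\,e^{C_2\eta}\big)^i,$$
which is finite for small $\eta$. Moreover, (3.8) implies $v_{p-i}\le\eta i$. Hence
$$w(\tau_p)\le1+C\eta^28^p,\qquad W(\tau_p)\le2+C\eta^24^p .$$
By Lemma 3.2, the components $F$ and $Q$ of $D_p$ are bounded. The same lemma shows that its component $h$ has modulus at most $\frac13$, if $\eta$ is small and $p$ is large. Its scale factor $2^{-p}a(\tau_p)$ tends to zero.

Proposition 2.2 therefore applies to $D_p$ for some large $p$. It continues the solution up to $\tau_p+2\cdot2^{-p}>1$, which contradicts maximality. $\Box$

By time reversal, the same theorem holds towards the past. It applies in particular to smooth solutions with Hadamard states. These remain smooth and Hadamard until $\ln a$ becomes unbounded.

## 4. Singularities

### 4.1 Sharpness

**Proposition 4.1.** *Let $\xi\ne\frac16$. Fix $a_0$, $X_0$ and a state of finite energy. For all sufficiently negative $h_0$, the solution with the corresponding admissible data has $T<\infty$, and $a$ decreases to zero.*

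*Proof.* Consider the class of data whose component $\omega$ is a state and which satisfy
$$h=-\tfrac14,\qquad |F|\le1,\qquad |Q|\le1,\qquad \mathcal M(\omega)\le B,\qquad a\le a_* .$$
We fix $B\ge20C_2$ so large that, by (1.8), it bounds $\mathcal M$ on all rescalings of the given state by factors $\mu\ge1$. The constraint gives $Q_0=h_0^3/180+O(|h_0|)$. So, for any $a_*>0$, the given data scaled by $4|h_0|$ belong to the class once $|h_0|$ is large.

Below, $o(1)$ refers to $a_*\to0$ and is uniform in the class. By Proposition 2.2, the solution exists on $[0,2]$ and $\|X\|_2+\|V\|_2=o(1)$. Hence $a/a(0)=1-\tau/4+o(1)$ in $C^1$, and $Q=Q(0)+o(1)$. Equation (1.6b) then gives $|F(2)|<3$.

Now scale by $4|h(2)|=2+o(1)$ at $\tau=2$. By Lemma 3.4, the new data belong to the class again if $a_*$ is small. We may thus repeat the step indefinitely. In the original coordinates, both $a$ and the lengths of the steps decrease geometrically. $\Box$

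The other alternative in Theorem 3.6, namely $a\to\infty$ in finite conformal time, occurs for the de Sitter solutions [10].

**Remark 4.2.** Theorem 3.6 fails in the second-order case $\delta=c=0$. Take $m=\lambda=0$ and a state with $E>0$, which is then constant in time. The constraint becomes
$$\frac\kappa2H^2-\frac1{60}H^4=\frac E{a^4}.$$
The left-hand side is maximal at $H^2=15\kappa=1440\pi^2$, which is the value $H_c^2$ of [16, 17]. A contracting solution reaches this value in finite time, with $a>0$, and cannot be continued.

### 4.2 Big crunch and big rip

Theorem 3.6 leaves open whether $a$ has a limit. We can prove this in the following cases, the second of which includes minimal coupling.

**Theorem 4.3.** *Let $\xi<\frac16$, and consider a maximal solution with admissible data and finite proper time. Assume that*

*(i) $F/a^2$ is bounded below, or*

*(ii) $m=0$ and $\xi<\frac16(1-30^{-1/2})$.*

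*Then $a\to0$ or $a\to\infty$ as $\tau\to T$.*

*Proof.* A limit in $(0,\infty)$ is excluded by Theorem 3.6. So suppose that
$$\liminf a<a_1<a_2<\limsup a .$$

*Step 1: (ii) implies (i).* Let $Y=a^2(F/a^2)'=Q-h^3/45$. Since $X^2\ge4h^2h'$ and $\delta^2>\frac1{30}$, equation (1.6c) gives $Y'\ge\eta X^2-Ca^4$ for some $\eta>0$. With $\hat a(\tau)=\max_{[0,\tau]}a$ we have $\int_0^\tau a^4\le C\hat a^3$.

Let $s$ be a local minimum of $a$ with $a(s)\le a_1$. For late $\tau$, let $s'$ maximize $a$ on $[s,\tau]$. Then $h(s')\ge0$ and $a(s')\ge a_2$. Also $a(s')\ge\hat a(\tau)/C$ with $C$ independent of $s$, whether or not $a$ is bounded. Using $X^2=h'^2+h^4+\frac23(h^3)'$ and Hölder's inequality, we find
$$\int_s^{s'}X^2\ge\int_s^{s'}h^4\ge\big(a(s')^{3/4}-a(s)^{3/4}\big)^4\Big(\int_s^Ta\Big)^{-3}\ge\frac{\hat a(\tau)^3}C\Big(\int_s^Ta\Big)^{-3}.$$
As $s$ can be taken arbitrarily late, $Y\to+\infty$. Thus $F/a^2$ is eventually increasing.

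*Step 2: rescaling at maxima.* There are arbitrarily late local maxima of $a$, of height at least $a_2$, from which $a$ descends to $a_1$ without exceeding that height. Choose $\varepsilon_1\in(0,\varepsilon_0]$ so that $h(0)=0$ and $\|X\|_{L^2(0,1)}\le\varepsilon_1$ imply $a/a(0)>a_1/a_2$ on $[0,1]$. Scaling a suitable initial segment of each descent, we obtain solutions on $[0,1]$, labelled by $j$, with
$$h_j(0)=0,\qquad a_j\le a_j(0),\qquad \|X_j\|_2=\varepsilon_1 .$$
The number $a_j(0)$ is comparable to the proper duration of the segment. Therefore $L_j:=-\ln a_j(0)\to\infty$. By (i), $F_j\ge-o(1)$.

*Step 3: the limit.* Since $\delta<0$, equation (1.6a) reads
$$|\delta|\Phi_j+F_j=\delta^2L_jX_j+O(1)\qquad\text{in }L^2 .$$
Put $S_j=\sup(|F_j|+|Q_j|)$ and $M_j=L_j+S_j$. We pass to a subsequence such that $L_j/M_j\to\theta$, and such that $X_j$ and $\Phi_j/M_j$ converge weakly in $L^2$ to $X_\infty$ and $\Phi_\infty$. By (1.6b) and (1.6c), we may also assume that $F_j/M_j$ and $Q_j/M_j$ converge uniformly. The limits satisfy
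$$F_\infty\ge0,\qquad F_\infty'=2h_\infty F_\infty+Q_\infty,\qquad |\delta|\Phi_\infty+F_\infty=\delta^2\theta X_\infty .$$

Let $\psi\ge0$ be a nonzero test function in $(0,1)$. Since $\sigma_j<0$, equation (3.3) gives
$$\langle\Pi_j,\psi\rangle\le\tfrac14\langle\Phi_j,\psi''\rangle+C_\psi(1+S_j)\le C_\psi' M_j . \tag{4.1}$$
Proposition 3.1 yields $N\langle\Phi_\infty,\psi\rangle\ge-C_\psi'$ for every $N$. Hence $\Phi_\infty\ge0$, and so $\theta X_\infty\ge0$.

If $\theta>0$, the limit of $a_j/a_j(0)$ is convex, has zero initial slope and never exceeds its initial value. It is then constant, and $X_\infty=0$. So $\theta X_\infty=0$ in every case. It follows that $\Phi_\infty=F_\infty=Q_\infty=0$, and therefore $S_j=o(L_j)$.

Now (4.1) and Proposition 3.1 give $\langle\Pi_j+\Phi_j,\psi\rangle=o(L_j)$, and hence $\|\omega_j(0)\|=o(L_j)$. Finally, (2.1) and Lemma 2.1 imply
$$\|X_j\|_2\le C\,\frac{1+S_j+\|\omega_j(0)\|}{L_j}\longrightarrow0 .$$
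This contradicts $\|X_j\|_2=\varepsilon_1$. $\Box$

## 5. Outlook

Whenever the cosmological semiclassical Einstein equation is of fourth order, the scale factor alone decides whether a solution can be continued. Sudden singularities, and all other singularities at which $a$ has a finite positive limit, are excluded.

We have not shown in general that $a$ converges at the end of a solution of finite proper duration. Outside the cases of Theorem 4.3, unbounded oscillations of $\ln a$ are not ruled out. It also remains open to characterize the data with future complete solutions when $\xi\ne1/6$. Finally, the proof depends on the sign of the term $V^2$ in the trace anomaly. It would be interesting to know whether a similar criterion holds on anisotropic spacetimes, where the Weyl tensor contributes as well.

## Bibliography

[1] P. R. Anderson, Effects of quantum fields on singularities and particle horizons in the early universe. III, *Phys. Rev. D* 32 (1985), 1302.

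[2] S. B. Angenent, Nonlinear analytic semiflows, *Proc. Roy. Soc. Edinburgh A* 115 (1990), 91–107.

[3] J. D. Barrow et al., Sudden singularities survive massive quantum particle production, arXiv:1110.1321.

[4] E. D. Carlson et al., Future singularities if the universe underwent Starobinsky inflation in the past, arXiv:1607.01699.

[5] J. de Haro, J. Amorós, E. Elizalde, Sudden singularities in semiclassical gravity, arXiv:1204.4039.

[6] C. J. Fewster, E.-A. Kontou, Quantum strong energy inequalities, arXiv:1809.05047.

[7] C. J. Fewster, E.-A. Kontou, A semiclassical singularity theorem, *Class. Quantum Grav.* 39 (2022), 075028.

[8] S. A. Fulling, M. Sweeny, R. M. Wald, Singularity structure of the two-point function in quantum field theory in curved spacetime, *Commun. Math. Phys.* 63 (1978), 257–264.

[9] H. Gottschalk, D. Siemssen, The cosmological semiclassical Einstein equation as an infinite-dimensional dynamical system, *Ann. Henri Poincaré* 22 (2021), arXiv:1809.03812.

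[10] H. Gottschalk, N. Rothe, D. Siemssen, Cosmological de Sitter solutions of the semiclassical Einstein equation, arXiv:2206.07774.

[11] W. Junker, E. Schrohe, Adiabatic vacuum states on general spacetime manifolds, *Ann. Henri Poincaré* 3 (2002), 1113–1181.

[12] E.-A. Kontou, P. Meda, Semiclassical homogeneous gravitational collapse of a conformally coupled field: an initial value problem approach, arXiv:2612.37425.

[13] E.-A. Kontou, K. D. Olum, Quantum inequality for a scalar field with a background potential, arXiv:1404.6541.

[14] P. Meda, N. Pinamonti, D. Siemssen, Existence and uniqueness of solutions of the semiclassical Einstein equation in cosmological models, *Ann. Henri Poincaré* 22 (2021), 3965–4015, arXiv:2007.14665.

[15] N. Pinamonti, On the initial conditions and solutions of the semiclassical Einstein equations in a cosmological scenario, arXiv:1001.0864.

[16] N. Pinamonti, D. Siemssen, Global existence of solutions of the semiclassical Einstein equation for cosmological spacetimes, *Commun. Math. Phys.* 334 (2015), 171–191, arXiv:1309.6303.

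[17] D. Siemssen, *The Semiclassical Einstein Equation on Cosmological Spacetimes*, Ph.D. thesis, Università di Genova (2015), arXiv:1503.01826.
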